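\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{On the smallest projective modules of symmetric groups\\
and\\
staircase partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Hn}{{\mathcal H}_n}
\newcommand{\err}{O(\sqrt n\log n)}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}
\maketitle

\begin{abstract}
For every fixed prime $p$, we prove that the least dimension of a
non-zero projective module of the symmetric group $S_n$ in
characteristic $p$ is
$\bigl(e(p-1)n/2p^2\bigr)^{n/2}\exp\err$.
\end{abstract}

\footnotetext{A.M.S. subject classification, 20C20, 20C30, 20C08, 05E10}

\section{Introduction}

A classical theorem of Dickson says that the dimension of a projective
module of a finite group $G$ in characteristic $p$ is divisible by
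$|G|_p$. For groups of Lie type in the defining characteristic, the
Steinberg module attains this bound. Malle and Weigel \cite{MW} found
the simple groups for which the projective cover of the trivial module
attains it. The classification of all projective modules of dimension
$|G|_p$ for simple groups was completed in \cite{Z}\cite{MZ}; see also
\cite{MR}. These results leave open how small a projective module can
be when the bound is not attained. Malle and Zalesski point out the
difficulty of this question even for simple projective modules
\cite[\S3]{MZ}.

For symmetric and alternating groups, the lower bounds known to us are
at most exponential in $n$. We have $|S_n|_p<p^{n/(p-1)}$, and
\cite[\S6]{MZ} gains a factor $2^{k-1}$ for $A_{kp}$ when $p>5$ and
$k<p$. The obstacle is that the characters of the indecomposable
projective modules are the columns of the decomposition matrix, and
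this matrix is unknown.

There is one family of blocks for which much more is known, the
Rouquier blocks. By Ariki's theorem \cite{A}, the indecomposable
projective modules of Hecke algebras at a complex root of unity give a
canonical basis in the Fock space. For Rouquier blocks there is a
closed formula for this basis \cite{LM}\cite{CT}\cite{JLM}, and Turner
\cite{T} described the passage to characteristic $p$ in terms of Schur
algebras. However, these blocks have weight $O(\sqrt n)$, while the
principal block has weight about $n/p$.

In this paper we determine the growth of the least dimension $d(n)$ of
a non-zero projective module of $S_n$, for every prime $p$. The answer is
\[
d(n)=\sqrt{n!}\;c_p^{\,n}\exp\err,\qquad
c_p=\frac ep\sqrt{\frac{p-1}2}.
\]
Here $e=2.718\ldots$, so that $c_2=0.961\ldots$, $c_3=0.906\ldots$ and
$c_5=0.768\ldots$. This is the growth of the simple projective modules
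labelled by the staircases $((p-1)k,\dots,2(p-1),p-1)$. Thus no
projective module, in any block, is exponentially smaller than these.
The same formula holds for alternating groups. It also holds for Hecke
algebras over any field, with the quantum characteristic in place of
$p$, provided that this is at least $4$.

The proof has two parts. We first show that every projective character,
after the removal of only $O(\sqrt n)$ nodes, has a summand which is
governed by the formula for Rouquier blocks. Its constituents are
quotient separated, a condition which appears in \cite{JM}\cite{JLM}.
We then prove sharp bounds for the hook products of these constituents.
Here we replace hook products by integrals, as Logan and Shepp
\cite{LS} and Vershik and Kerov \cite{VK} did for the largest ordinary
characters.

\section{Preliminaries}

Let $\Hn$ be the Hecke algebra of $S_n$ over a field ${\mathbb F}$, with
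parameter $q\ne0$. We assume that $1+q+\cdots+q^{\ell-1}=0$ for some
$\ell\ge2$, and take $\ell$ minimal. The {\bf group case} is the case
$q=1$, in which $\Hn={\mathbb F}S_n$ and $\ell=p$ is the characteristic
of ${\mathbb F}$. We denote by $d(n)$ the least dimension of a non-zero
projective $\Hn$-module. All implied constants depend only on $\ell$.

For a partition $\lambda$, we write $\lambda'$ for its conjugate,
$H(\lambda)$ for the product of its hook lengths, and
$f^\lambda=|\lambda|!/H(\lambda)$ for the dimension of the Specht module
$S^\lambda$. The node $b=(i,j)$ has {\bf content} $\ct(b)=j-i$, and
$\ct(\lambda)$ is the sum of the contents of all nodes. We call $\lambda$
{\bf $p$-restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i$.

The {\bf Fock space} is the rational vector space with basis the set of
partitions. For $i\in{\mathbb Z}/\ell{\mathbb Z}$, the operator $E_i$
(resp. $F_i$) removes (resp. adds) a node of content $i$ modulo $\ell$ in
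all possible ways. We define a linear form by $\deg\lambda=f^\lambda$. For
a simple $\Hn$-module $D$ we set
$\Phi_D=\sum_\lambda[S^\lambda:D]\,\lambda$. A {\bf projective character}
of $\Hn$ is a non-negative integral combination of the $\Phi_D$. Its
{\bf constituents} are the partitions with non-zero coefficient. It
{\bf lies in a block} if they all have the same $\ell$-core.

\begin{thm}[{\cite[Chapters 2, 3, 5, 6]{M}, \cite{A}}]
\label{standard}
The following hold.
\begin{description}
\item[{\rm(1)}]
Each $\Phi_D$ lies in a block, and $\deg\Phi_D$ is the dimension of the
projective cover of $D$. Suitable rows of the decomposition matrix form a
unitriangular square matrix.
\item[{\rm(2)}]
The operators $E_i$ and $F_i$ preserve projective characters.
\item[{\rm(3)}]
Every projective character is also a projective character of the complex
Hecke algebra at a primitive $\ell$th root of unity.
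\item[{\rm(4)}]
Every projective character is a linear combination of the vectors
$F_{i_n}\cdots F_{i_1}\emptyset$.
\end{description}
\end{thm}

We use the {\bf abacus}. Put beads at the integers $\lambda_i-i$
$(i\ge1)$, and call the other integers gaps. Choose an {\bf offset}
$s\in{\mathbb Z}$, and place the integer $s+\ell t+j$ in row $t$ of
runner $j$, where $0\le j<\ell$. The rows of the beads on runner $j$ are
$\lambda^{(j)}_i-i+r_j$ $(i\ge1)$, for a unique partition $\lambda^{(j)}$
and a unique integer $r_j$. The tuple
$(\lambda^{(0)},\dots,\lambda^{(\ell-1)})$ is the {\bf quotient} of
$\lambda$, and $w=\sum|\lambda^{(j)}|$ is its {\bf weight}. We set
\[
g_j=r_{j-1}-r_j\quad(1\le j<\ell),\qquad G_{ij}=r_i-r_j\quad(i<j).
\]
The vector $g=(g_j)$ determines the core, and $g$ together with the
quotient determines $\lambda$. The hooks of $\lambda$ correspond to the
pairs consisting of a gap and a larger bead, and the hook length is their
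difference. Counting these pairs for the core, we get
\begin{equation}\label{size}
|\lambda|=\sum_{i<j}\frac{G_{ij}(G_{ij}-1)}2+\ell w.
\end{equation}
In particular $G_{ij}=O(\sqrt n)$ when $|\lambda|\le n$.

The second part of the next lemma is the runner interchange of Scopes
\cite{S}, applied to one character instead of a whole block.

\begin{lemma}
\label{moves}
Let $\Phi$ be a projective character which lies in a block.
\begin{description}
\item[{\rm(1)}]
Let $\nu$ be obtained from a constituent $\lambda$ by moving a bead back
$d\ge1$ rows on its runner. Then some constituent
$\tilde\lambda\ne\lambda$ is obtained from $\nu$ by moving a bead forward
$d$ rows on its runner.
\item[{\rm(2)}]
Consider two adjacent runners. Suppose that, in every constituent, the set
of rows occupied on one of them contains the set of rows occupied on the
other. Then interchanging these runners in all constituents gives a
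projective character.
\end{description}
\end{lemma}
(Proof) (1) Consider the operator which removes a rim hook of length
$d\ell$ in all possible ways, with the signs of the Murnaghan--Nakayama
rule. It commutes with every $F_i$ (see \cite{KMS}) and kills $\emptyset$.
Hence it kills $\Phi$ by Theorem \ref{standard}(4), and the contribution of
$\lambda$ to the coefficient of $\nu$ must be cancelled.

(2) Let the runners be $j-1$ and $j$, and put $k=|g_j|$. The interchange is
given by $F_i^k/k!$ or $E_i^k/k!$ for a suitable $i$. The result is an
integral vector and a non-negative rational combination of the $\Phi_D$.
By unitriangularity the coefficients of this combination are integers.
$\blacksquare$

\bigskip
We now compute the upper bound. Define the convex function
\[
\Psi(x)=\frac x2\log\frac{2x}{\ell-1}-\frac{3x}2\qquad(x\ge0),
\]
with the convention $0\log0=0$. For an integer $0\le G=O(\sqrt n)$ we have
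\begin{equation}\label{barnes}
\sum_{d=1}^{G-1}(G-d)\log d=\frac{G^2}2\Bigl(\log G-\frac32\Bigr)+\err.
\end{equation}
The {\bf staircase} $((\ell-1)k,\dots,2(\ell-1),\ell-1)$ is an $\ell$-core,
so its Specht module is projective. Its hook lengths are $\ell d-j$, with
multiplicity $k+1-d$, for $1\le d\le k$ and $1\le j<\ell$. Take the largest
staircase of size at most $n$. Its size is $n-O(\sqrt n)$, and by
(\ref{barnes}) the logarithm of its hook product is
$n\log\ell+\Psi(n)+\err$. Inducing to $\Hn$ multiplies the dimension by
$n^{O(\sqrt n)}$. Therefore
\begin{equation}\label{upper}
\log d(n)\le\log n!-n\log\ell-\Psi(n)+\err.
\end{equation}

Our aim is the opposite inequality, when $\ell\ge4$ or $q=1$. For this we
need a description which applies to every projective character, and we
obtain it in the next section.

\section{Rouquier blocks}

We call a partition {\bf justified} if in each row $t$ the beads occupy
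the runners $0,\dots,m_t-1$, for some $m_t\in\{0,\dots,\ell\}$.

\begin{defn}
A partition $\lambda$ is {\bf separated} if, for $1\le j<\ell$, every bead
on runner $j$ lies in an earlier row than every gap on runner $j-1$.
Equivalently,
\begin{equation}\label{sep}
(\lambda^{(j-1)})'_1+\lambda^{(j)}_1\le g_j\qquad(1\le j<\ell).
\end{equation}
\end{defn}

Thus $\lambda$ is separated if and only if it is justified and
$m_{t'}\le m_t+1$ for all $t<t'$.

Fix $g$, and identify a partition having this vector $g$ with the product
of Schur functions $\prod_js_{\lambda^{(j)}}(X_j)$ in alphabets
$X_0,\dots,X_{\ell-1}$. For a tuple of partitions
$\alpha=(\alpha^1,\dots,\alpha^{\ell-1})$ we define
\[
\Theta_\alpha=\prod_{j=1}^{\ell-1}\Bigl(\sum_{\beta^j,\gamma^j}
c^{\alpha^j}_{\beta^j\gamma^j}\,
s_{\beta^j}(X_{j-1})\,s_{(\gamma^j)'}(X_j)\Bigr),
\]
where the $c^{\nu}_{\beta\gamma}$ are the Littlewood--Richardson
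coefficients. This is a non-negative integral combination of partitions of
weight $\sum|\alpha^j|$. We denote its coefficients by
$[\Theta_\alpha:\lambda]$. Let $\Delta(\nu)$, $\nabla(\nu)$ and $L(\nu)$ be
the Weyl module, the dual Weyl module and the simple module of the Schur
algebra $S(|\nu|,|\nu|)$ over ${\mathbb F}$.

\begin{thm}[{\cite{LM}, \cite{JLM}; \cite[Theorem 132, Corollary 134]{T}}]
\label{rouquier}
Consider a block of weight $w$ such that $g_j\ge w$ for all $j$.
\begin{description}
\item[{\rm(1)}]
If ${\mathbb F}={\mathbb C}$, then the characters $\Phi_D$ in this block
are the $\Theta_\alpha$ with $\sum|\alpha^j|=w$.
\item[{\rm(2)}]
In the group case they are the sums
\[
\sum_\alpha\Bigl(\prod_{j=1}^{p-1}
[\Delta((\alpha^j)'):L((\mu^j)')]\Bigr)\Theta_\alpha,
\]
one for each tuple $(\mu^1,\dots,\mu^{p-1})$ of total size $w$. Here
$\alpha$ runs over the tuples with $|\alpha^j|=|\mu^j|$ for all $j$.
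\end{description}
\end{thm}

The references arrange the runners in the opposite order. Every partition
in such a block is separated, so Lemma \ref{moves}(2) allows us to pass
from one order to the other.

\begin{lemma}
\label{restricted}
Each sum in Theorem \ref{rouquier}(2) contains a term $\Theta_\alpha$ such
that all $\alpha^j$ are $p$-restricted.
\end{lemma}
(Proof) Let $\mu$ be a partition of $k$, and let $V$ be the natural module
of $GL_k$. The tilting module $T(\mu)$ is a summand of a tensor product of
exterior powers of $V$, and
$(T(\mu):\nabla(\nu))=[\Delta(\nu'):L(\mu')]$ by \cite[\S3]{D}. In
particular $T(\mu)$ embeds in $V^{\otimes k}$. Let $\nabla(\nu)$ be the
bottom term of a good filtration of $T(\mu)$. Then $L(\nu)$ is a submodule
of $V^{\otimes k}$, so $\nu$ is $p$-restricted \cite[\S6.4]{G}. We apply
this to each $\mu^j$.
$\blacksquare$

\bigskip
The next lemma connects arbitrary blocks with Theorem \ref{rouquier}.

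\begin{lemma}
\label{separation}
Let $\Phi$ be a projective character which lies in a block. If all its
constituents are justified, then they are all separated.
\end{lemma}
(Proof) Suppose that $m_{t+d}\ge m_t+2$ for a constituent $\lambda$ and
some $d\ge1$. Keeping $d$ fixed, choose $\lambda$ and $t$ so that $t$ is
minimal. Put $j=m_{t+d}-1$. Move the bead in row $t+d$ of runner $j$ back to
row $t$, and call the result $\nu$. Row $t$ of $\nu$ has a gap on runner
$j-1$ and a bead on runner $j$.

Let $\tilde\lambda$ be given by Lemma \ref{moves}(1). Since it is justified,
the move from $\nu$ to $\tilde\lambda$ either takes this bead away or fills
this gap. The first move gives $\lambda$, so the second one takes place.
Then $\tilde\lambda$ has a gap in row $t-d$ of runner $j-1$ and a bead in row
$t$ of runner $j$. Hence $m_{t-d}\le j-1$ and $m_t\ge j+1$ for
$\tilde\lambda$. This contradicts the minimality of $t$.
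$\blacksquare$

\begin{defn}
A pair $(g,\alpha)$ is {\bf admissible} if there are integers
$a_j,b_j\ge0$ such that $\alpha^j$ has at most $a_j$ rows and at most $b_j$
columns, and
\begin{equation}\label{adm}
2a_j+b_{j-1}+b_{j+1}\le g_j\qquad(1\le j<\ell),
\end{equation}
where $b_0=b_\ell=0$. In the group case we also require that each
$\alpha^j$ is $p$-restricted and satisfies
\begin{equation}\label{triangle}
\alpha^j_i\le(p-1)(a_j-i)\qquad(1\le i\le a_j).
\end{equation}
The {\bf size} of the pair is the size of the constituents of
$\Theta_\alpha$.
\end{defn}

For an admissible pair every constituent $\lambda$ of $\Theta_\alpha$ is
separated, because $(\lambda^{(j-1)})'_1\le b_{j-1}+a_j$ and
$\lambda^{(j)}_1\le a_j+b_{j+1}$.

\begin{thm}
\label{structure}
For every simple $\Hn$-module $D$, there is an admissible pair $(g,\alpha)$
of size $n-O(\sqrt n)$ such that $\deg\Theta_\alpha\le\deg\Phi_D$. Moreover
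every constituent of $\Theta_\alpha$ is contained, as a Young diagram, in a
constituent of $\Phi_D$.
\end{thm}
(Proof) Fix an offset. Of the operators $E_i$, there are $\ell-1$ which move
a bead within its row. Starting from $\Phi_D$, apply these operators for as
long as we can obtain a non-zero result. Each step increases
$\sum_{i<j}G_{ij}$ by $2$, and this sum is $O(\sqrt n)$ throughout. So we
stop after $O(\sqrt n)$ steps, at a non-zero projective character $\Phi$
which lies in a block. The branching rule gives $\deg\Phi\le\deg\Phi_D$.
The $\ell-1$ operators kill $\Phi$, and there is no cancellation, so all
constituents of $\Phi$ are justified. By Lemma \ref{separation} they are
separated. Let $g$ be their common vector.

Fix $j$. The sets of occupied rows on the runners are nested. Hence Lemma
\ref{moves}(2) allows us to rearrange the runners in the order
$j,\dots,\ell-1,0,\dots,j-1$. Now increase the offset by $\ell-j$. The
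runners return to their original order, and the runners $j,\dots,\ell-1$
have moved back by one row. We have obtained a projective character with
the same quotients and coefficients as $\Phi$, but with $g_j$ increased by
one. Its constituents are still separated by (\ref{sep}).

Repeating this, we reach a block to which Theorem \ref{rouquier} applies.
By that theorem and Theorem \ref{standard}(3), the character $\Phi$ is a
non-negative integral combination of the functions $\Theta_\alpha$, which
we now interpret with the original vector $g$. Let $\Theta_{\hat\alpha}$
occur in it. In the group case we take all $\hat\alpha^j$ to be
$p$-restricted, by Lemma \ref{restricted}.

Put $a_j=(\hat\alpha^j)'_2$ and $b_j=\hat\alpha^j_1$. For a given $j$, let
$\beta^j$ be the first column of $\hat\alpha^j$, let $\gamma^j$ consist of
its other columns, and take $\gamma^{j-1}=\hat\alpha^{j-1}$ and
$\beta^{j+1}=\hat\alpha^{j+1}$. Here
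$\hat\alpha^0=\hat\alpha^\ell=\emptyset$. Then $\Theta_{\hat\alpha}$ has a
constituent with
\[
\lambda^{(j-1)}=(\gamma^{j-1})'\cup\beta^j,\qquad
\lambda^{(j)}=(\gamma^j)'+\beta^{j+1}.
\]
It is separated, so
$(\hat\alpha^j)'_1+(\hat\alpha^j)'_2+b_{j-1}+b_{j+1}\le g_j$. This proves
(\ref{adm}), and shows that the columns of $\hat\alpha^j$ have length
$O(\sqrt n)$.

Let $\alpha^j$ be obtained from $\hat\alpha^j$ by deleting the first $\ell$
columns. The size decreases by $O(\sqrt n)$. In the group case we have
$\hat\alpha^j_i\le1+(p-1)(a_j+1-i)$ for $i\le a_j$, which gives
(\ref{triangle}). Hence $(g,\alpha)$ is admissible.

Finally, the Littlewood--Richardson rule gives
$c^{\nu+(1^a)}_{\beta+(1^a),\gamma}\ge c^\nu_{\beta\gamma}$. So
$[\Theta_\alpha:\lambda]$ does not decrease when a column $(1^a)$ is added
to both $\alpha^j$ and $\lambda^{(j-1)}$. This operation is injective on
partitions $\lambda$, and it enlarges their diagrams. Restoring the deleted
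columns one at a time, we get
$\deg\Theta_\alpha\le\deg\Theta_{\hat\alpha}\le\deg\Phi$, as well as the
assertion on constituents.
$\blacksquare$

\section{The proof of the formula}

We begin by turning the lower bound into a statement about hook products.
Let $\lambda$ be separated. A hook consists of a gap in some row $t$ of a
runner $j$ and a bead in a row $t'>t$ of a runner $i\le j$. Its length is
at most $\ell(t'-t)$. Let $K(\lambda)$ be the product of the numbers $t'-t$
over all hooks, so that $H(\lambda)\le\ell^{|\lambda|}K(\lambda)$. For an
admissible pair we set
\[
Z(g,\alpha)=\sum_\lambda\frac{[\Theta_\alpha:\lambda]}{K(\lambda)}.
\]

\begin{lemma}
\label{reduction}
Assume that the admissible pairs of size $n$ satisfy
\begin{equation}\label{goal}
-\log Z(g,\alpha)\le\Psi(n)+\err.
\end{equation}
Then
\[
\log d(n)=\frac n2\log\frac{e(\ell-1)n}{2\ell^2}+\err.
\]
\end{lemma}
(Proof) A pair of size $n$ has
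$\deg\Theta_\alpha\ge n!\,\ell^{-n}Z(g,\alpha)$. Changing $n$ by
$O(\sqrt n)$ changes $\log n!-n\log\ell-\Psi(n)$ by $\err$. Hence Theorem
\ref{structure} gives the inequality opposite to (\ref{upper}), and we
conclude by Stirling's formula.
$\blacksquare$

\bigskip
It remains to prove (\ref{goal}), and we may take $n$ large. Conjugation of
partitions reverses the order of the runners, conjugates the components of
the quotient, and preserves $K$. It replaces $g_j$ by $g_{\ell-j}$, and
$\Theta_\alpha$ by $\Theta_{(\alpha^{\ell-1},\dots,\alpha^1)}$. So we assume
from now on that
\[
g_1\ge g_{\ell-1}.
\]

For $\ell\ge4$ we shall use a single constituent and remove its columns one
by one. The following inequality bounds the hook lengths in the first
column at each stage.

\begin{lemma}
\label{column}
Let $\ell\ge4$ and $z>0$. Let $m$ be an integer valued step function which
is positive on $[0,z)$ and zero on $[z,\infty)$, with $m(y')\le m(y)+1$ for
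$y<y'$. Put
\[
M=\int_0^\infty m(y)\,dy,\qquad \xi=\int_0^\infty2y\,m(y)\,dy,\qquad
N=\frac{\ell\xi-M^2}2.
\]
If $\xi\le zM$ and $M^2\le(\ell-\frac43)\xi$, then
$\int_0^\infty m(y)\log y\,dy\le M\Psi'(N)$.
\end{lemma}
(Proof) We have $N>0$ and $\Psi'(N)=\frac12\log\frac{2N}{\ell-1}-1$. The
statement is unchanged by rescaling $y$, so we may assume $2N=\ell-1$, that
is, $\ell\xi=M^2+\ell-1$. Put $u(y)=\log y+2-2y$. We must prove
\begin{equation}\label{local}
\int_0^\infty m(y)u(y)\,dy\le M-\xi=\frac{(M-1)(\ell-1-M)}\ell.
\end{equation}
The maximum of $u$ is $1-\log2<0.307$, and
\[
U(x):=\int_0^xu(y)\,dy=x(\log x+1-x)\le0.
\]
From $\xi\le zM\le M^2$ we get $M\ge1$.

Suppose that $M\le\sqrt2$. Since $m\ge1$ on $[0,z)$ and $z\ge\xi/M$, the
integral in (\ref{local}) is at most
\[
U(z)+0.307(M-z)\le0.307\,\frac{(\ell-1)(M^2-1)}{\ell M}.
\]
So it is enough to have $0.307(1+1/M)+M/(\ell-1)\le1$. The left side is
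convex in $M$ and decreasing in $\ell$. For $\ell=4$ it is less than $0.95$
at $M=1$, and less than $0.996$ at $M=\sqrt2$.

Suppose that $M\ge\sqrt2$. The function $m_*(y)=\min_{x\le y}m(x)$ is a sum
of characteristic functions of intervals starting at $0$, so
$\int m_*u\le0$. Also $0\le m-m_*\le1$. The function $u$ is positive exactly
on an interval $(y_0,1)$, and $y_0<0.205$ because $u(0.205)>0$. Hence the
integral in (\ref{local}) is at most
\[
U(1)-U(y_0)=y_0(1-y_0)<0.163.
\]
The last hypothesis of the lemma says that $M\le M_1$, where
$4M_1^2=(\ell-1)(3\ell-4)$. The right side of (\ref{local}) is concave in
$M$. Its values at $\sqrt2$ and at $M_1$ are
\[
\sqrt2-1-\frac1\ell>0.164,\qquad
M_1-\frac{3(\ell-1)}4\ge(\ell-1)\Bigl(\sqrt{\tfrac23}-\tfrac34\Bigr)>0.19.
\]
This proves (\ref{local}).
$\blacksquare$

\begin{lemma}
\label{large}
If $\ell\ge4$ and $(g,\alpha)$ is admissible of size $n$, then
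$\Theta_\alpha$ has a constituent $\lambda$ with
$\log K(\lambda)\le\Psi(n)+\err$. In particular {\rm(\ref{goal})} holds.
\end{lemma}
(Proof) We take the constituent with
$\lambda^{(0)}=\lambda^{(\ell-1)}=\emptyset$ and
\[
\lambda^{(j)}=(\alpha^j)'\quad(1\le j\le\ell-3),\qquad
\lambda^{(\ell-2)}=(\alpha^{\ell-2})'+\alpha^{\ell-1}.
\]
Let $B_j\subset{\mathbb R}$ be the union of the intervals $[t,t+1)$ over the
rows $t$ occupied on runner $j$, and let $m$ be the sum of the characteristic
functions of the $B_j$. Then $B_0=(-\infty,r_0)$ and
$B_{\ell-1}=(-\infty,r_{\ell-1})$. Since $\lambda$ is separated,
\begin{equation}\label{nested}
B_{j-1}\supset(-\infty,\sup B_j).
\end{equation}

We claim that for every real $s\in[r_{\ell-1},r_0)$ the function
$y\mapsto m(s+y)$ satisfies the hypotheses of Lemma \ref{column}. Only the
two inequalities need proof. Translate the sets $B_j$ and the numbers $r_j$
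so that $s=0$. Let $z_j$ be the measure of $B_j\cap[0,\infty)$, and let
$v_j$ be the measure of $(-\infty,0)\setminus B_j$. Then $z_j=r_j+v_j$,
$z_0=z$ and $z_{\ell-1}=0$. Let $\xi_j$ be the integral of $2y$ over
$B_j\cap[0,\infty)$. Then $\xi_j-z_j^2$ is twice the area of
\[
\{\,(y,y')\mid 0\le y<y',\ y\notin B_j,\ y'\in B_j\,\}.
\]

Let $1\le j\le\ell-3$ and $z_j>0$. By (\ref{nested}) we have $v_{j-1}=0$, so
$z_{j-1}-z_j=g_j-v_j$. The measure of $[0,\sup B_j)\setminus B_j$ is
$\lambda^{(j)}_1-v_j$, and by (\ref{adm}) this is at most
$(z_{j-1}-z_j)/2$. Therefore
\[
\xi_j\le z_j^2+(z_{j-1}-z_j)z_j\le zz_j.
\]
The bound $\xi_j\le zz_j$ is trivial when $z_j=0$. So if $z_{\ell-2}=0$, we
obtain $\xi\le zM$ by summing over $j$.

Suppose that $z_{\ell-2}>0$, and put $\tau=\sup B_{\ell-2}\le z$. Since
$\ell\ge4$, we have $B_1\supset(-\infty,\tau)$. Hence $z_0-z_1=g_1$, and the
points $y'<\tau$ contribute nothing to the area for $j=1$. The estimate
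improves to $\xi_1\le zz_1-g_1\tau$. By (\ref{nested}) we also have
$v_{\ell-2}\le-r_{\ell-1}$, so $z_{\ell-2}\le g_{\ell-1}\le g_1$. Thus
\[
\xi_{\ell-2}\le2\tau z_{\ell-2}\le zz_{\ell-2}+g_1\tau,
\]
and again $\xi\le zM$.

In both cases $z_0\ge z_1+z_{\ell-2}$. The Cauchy--Schwarz inequality in the
variables $z_0,\dots,z_{\ell-2}$ gives
\[
M^2\le\Bigl(M+\frac{z_0-z_1-z_{\ell-2}}3\Bigr)^2
\le\Bigl(\ell-\frac43\Bigr)\sum_jz_j^2\le\Bigl(\ell-\frac43\Bigr)\xi.
\]
This proves the claim.

We now let $s$ vary. The quantities of Lemma \ref{column} are
\[
M(s)=\int_s^\infty m(y)\,dy,\qquad
N(s)=\iint_{s<y<y'}(\ell-m(y))\,m(y')\,dy\,dy'.
\]
Multiply the conclusion of that lemma by $\ell-m(s)$ and integrate over $s$.
Since $N'(s)=-(\ell-m(s))M(s)$ away from the integers, we get
\[
J:=\iint_{y<y'}(\ell-m(y))\,m(y')\log(y'-y)\,dy\,dy'\le\Psi(N(r_{\ell-1})).
\]
On the other hand,
\[
n=\sum_{t<t'}(\ell-m_t)m_{t'},\qquad
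\log K(\lambda)=\sum_{t<t'}(\ell-m_t)m_{t'}\log(t'-t).
\]
Only $G_{0,\ell-1}=O(\sqrt n)$ rows contribute. The integral of $\log(y'-y)$
over the unit square belonging to two rows at distance $d\ge1$ is
$\log d+O(d^{-2})$, and each diagonal square contributes $O(1)$. Hence
$\log K(\lambda)=J+O(\sqrt n)$ and $N(r_{\ell-1})=n+O(\sqrt n)$, and the
lemma follows.
$\blacksquare$

\bigskip
For $p=2$ and $p=3$ we use that the $\alpha^j$ are restricted, and we
average over many constituents. We first separate the contribution of the
core. Factorizations of this kind are familiar; compare \cite{BGO} and
\cite{NO}.

\begin{lemma}
\label{product}
Let $\lambda$ be separated, with core $\kappa$. Put
\[
A_j(x)=\prod_{i<j}(G_{ij}-x)\prod_{i>j}(G_{ji}+x).
\]
Then
\[
K(\lambda)\le K(\kappa)\prod_{j=0}^{\ell-1}
\Bigl(H(\lambda^{(j)})\prod_{b\in\lambda^{(j)}}A_j(\ct(b))\Bigr),
\]
and all linear factors on the right are positive.
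\end{lemma}
(Proof) Positivity follows from (\ref{sep}). The hooks within runner $j$
contribute $H(\lambda^{(j)})$. Now fix $i<j$, and consider the product over
the hooks with the bead on runner $i$ and the gap on runner $j$. Starting
from $\kappa$, we add the nodes of $\lambda^{(j)}$ one by one, and then those
of $\lambda^{(i)}$. All intermediate partitions are separated.

A node of $\lambda^{(j)}$ of content $x$ moves a gap from row $r_j+x$ back by
one row. This multiplies the product by $G_{ij}-x$. A node of
$\lambda^{(i)}$ of content $x$ moves a bead from row $t-1$ to row $t=r_i+x$.
Runner $j$ has no bead in row $t-1$ or later. So it has $k=G_{ij}+x$ gaps
before row $t$, at distances $1=d_1<\dots<d_k$ from that row. The product is
multiplied by
\[
\prod_{a=2}^k\frac{d_a}{d_a-1}\le\prod_{a=2}^k\frac a{a-1}=k.
\qquad\blacksquare
\]

To compute the averages, we specialize the first power sum to $t$, the
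second to $\varepsilon$, and all others to $0$. By Frobenius' formula for the
character value at a transposition, this sends
\begin{equation}\label{special}
s_\nu\longmapsto\frac{t^{|\nu|}}{H(\nu)}
\Bigl(1+\frac{\varepsilon}{t^2}\ct(\nu)\Bigr)\pmod{\varepsilon^2}.
\end{equation}

We also need some facts about a non-empty component $\alpha^j$ of an
admissible pair in the group case. Regard the node $(i,k)$ as the square
$[i-1,i]\times[k-1,k]$, and let $(\bar x,\bar y)$ be the centroid of the
diagram. The mean content is $\bar y-\bar x$ and the mean hook length is
$\bar x+\bar y$, so
\begin{equation}\label{amgm}
H(\alpha^j)\le(\bar x+\bar y)^{|\alpha^j|}.
\end{equation}
By (\ref{adm}) and (\ref{triangle}), the diagram lies in the triangle
$x+y/(p-1)\le g_j/2$. For fixed $y$, its section is an interval starting at
$x=0$. Averaging over these sections gives
\begin{equation}\label{centroid}
2\bar x+\frac{\bar y}{p-1}\le\frac{g_j}2.
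\end{equation}
We also get $|\alpha^j|\le(p-1)g_j^2/8$. For $p\le3$, it follows from
(\ref{size}) that $g_1$ is of order exactly $\sqrt n$.

\begin{lemma}
\label{two}
The inequality {\rm(\ref{goal})} holds in the group case with $p=2$.
\end{lemma}
(Proof) Write $g=g_1$, $\alpha=\alpha^1$ and $w=|\alpha|$. By (\ref{size}) and
(\ref{barnes}),
\[
n=g^2/2+2w+O(\sqrt n),\qquad \log K(\kappa)=\Psi(g^2/2)+\err.
\]
So we may assume $w>0$. Apply (\ref{special}) to
$s_\alpha(X,Y)=\sum c^\alpha_{\beta\gamma}s_\beta(X)s_\gamma(Y)$, with $t=1$
and the same $\varepsilon$ for both alphabets. We find that the numbers
\[
\frac{c^\alpha_{\beta\gamma}H(\alpha)}{2^wH(\beta)H(\gamma)}
\]
form a probability distribution, under which $\ct(\beta)+\ct(\gamma)$ has
mean $\ct(\alpha)/2$. For the quotient $(\beta,\gamma')$, each node $b$ of
$\beta$ or $\gamma$ contributes the factor $g+\ct(b)$ in Lemma \ref{product}.
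Jensen's inequality and (\ref{amgm}) now give
\[
\frac1{Z(g,\alpha)}\le K(\kappa)\Bigl(\frac Q2\Bigr)^w,\qquad
Q=(\bar x+\bar y)\Bigl(g+\frac{\bar y-\bar x}2\Bigr).
\]

We next bound $\bar y$. Let $w_k$ be the number of nodes to the right of
column $k$. The columns have distinct lengths, so
$w_k\le\alpha'_k(\alpha'_k-1)/2$. As $w_{k-1}=w_k+\alpha'_k$, this gives
\[
\sqrt{2w_{k-1}+1/4}\ge\sqrt{2w_k+1/4}+1\qquad(1\le k\le\alpha_1).
\]
Hence $w_k\le(\rho-k)^2/2$ with $k<\rho=\sqrt{2w+1/4}$, and
$w(\bar y-\frac12)=\sum_{k\ge1}w_k\le\rho^3/6$. Put $\sigma=\sqrt{2w}/(3g)$.
Then $\sigma\le1/6$ and $\bar y\le\sigma g+O(1)$.

The expression $Q$ is increasing in $\bar x$ for $\bar x<g$, and
$\bar x\le g/4-\bar y/2$ by (\ref{centroid}). Therefore
\[
\frac Q{g^2}\le\Bigl(\frac14+\frac\sigma2\Bigr)
\Bigl(\frac78+\frac{3\sigma}4\Bigr)+O(1/g)\le0.27+2.33\sigma^2
\]
for large $n$. The last step holds because
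$1.955\sigma^2-0.625\sigma+0.05125$ has negative discriminant.

On the other hand, integrating $\Psi'$ gives
\[
\Psi(g^2/2+2w)-\Psi(g^2/2)=w\log\bigl(g^2e^{-2}I(18\sigma^2)\bigr),
\]
where $I(x)=\exp\int_0^1\log(1+xt)\,dt$. As a geometric mean of affine
functions, $I$ is concave. We have $I(0)=1$ and $I(1/2)=27/(8e)>1.24$, so
$I(x)\ge1+0.48x$ on $[0,1/2]$. Since $2e^{-2}>0.27$, it follows that
\[
2e^{-2}I(18\sigma^2)\ge0.27+2.33\sigma^2\ge Q/g^2.
\]
Thus $w\log(Q/2)\le\Psi(g^2/2+2w)-\Psi(g^2/2)$, which proves (\ref{goal}).
$\blacksquare$

\begin{lemma}
\label{three}
The inequality {\rm(\ref{goal})} holds in the group case with $p=3$.
\end{lemma}
(Proof) Recall that $g_1\ge g_2$. Put $w=|\alpha^1|+|\alpha^2|$, and define
$\rho>0$ by $\rho^2=g_1^2+3g_1g_2+g_2^2$. We first prove
\begin{equation}\label{step}
-\log Z(g,\alpha)\le\log K(\kappa)+3w(\log\rho-1)+\err.
\end{equation}
We may assume $w>0$. Keep only the constituents with quotient
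$(\emptyset,\nu,\emptyset)$. Their coefficients are
$c^\nu_{(\alpha^1)',\alpha^2}$. By (\ref{special}), the numbers
$c^\nu_{(\alpha^1)',\alpha^2}H(\alpha^1)H(\alpha^2)/H(\nu)$ form a probability
distribution, under which $\ct(\nu)/w$ has mean
$\theta=(\ct(\alpha^2)-\ct(\alpha^1))/w$. The function $\log A_1$ is concave
on $(-g_2,g_1)$. So Lemma \ref{product} and Jensen's inequality give
\[
\frac1{Z(g,\alpha)}\le K(\kappa)(hA)^w,
\]
where $h^w=H(\alpha^1)H(\alpha^2)$ and $A=(g_1-\theta)(g_2+\theta)$.

Suppose that $g_2\le\frac23g_1$. By (\ref{centroid}), the centroid of
$\alpha^1$ satisfies
\[
(\bar x+\bar y)+\tfrac35(\bar x-\bar y)=\tfrac25(4\bar x+\bar y)
\le\tfrac25g_1.
\]
In a $3$-restricted partition, the arm and leg lengths of each node satisfy
\begin{equation}\label{armleg}
{\rm arm}+1\le2({\rm leg}+1).
\end{equation}
Averaging gives $\bar y\le2\bar x+\frac12$. So the centroid of $\alpha^2$
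satisfies
\[
(\bar x+\bar y)+\tfrac35(\bar y-\bar x)
=\tfrac35(4\bar x+\bar y)+(\bar y-2\bar x)
\le\tfrac35g_2+\tfrac12\le\tfrac25g_1+\tfrac12.
\]
We average these two bounds with the weights $|\alpha^j|/w$, omitting an empty
component. With (\ref{amgm}) we get
$h+\frac35\theta\le\frac25g_1+\frac12$. Hence the three positive numbers $h$,
$\frac25(g_1-\theta)$ and $g_2+\theta$ have sum at most
$\frac45g_1+g_2+\frac12$. Since $\frac e3(\frac52)^{1/3}<1.23$, the
inequality of arithmetic and geometric means gives, for large $n$,
\[
e(hA)^{1/3}\le1.23\bigl(\tfrac45g_1+g_2+\tfrac12\bigr)
\le g_1+\tfrac54g_2\le\rho.
\]
This proves (\ref{step}) in the first case.

Suppose that $g_2\ge\frac23g_1$. By (\ref{armleg}), the hook lengths in a
column of $\alpha^j$ of length $k$ have product at most $3^kk!$. There are
$O(\sqrt n)$ columns, and the squares of their lengths have sum
$2\bar x|\alpha^j|$. Stirling's formula and the concavity of the logarithm
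give
\[
\log H(\alpha^j)\le|\alpha^j|\log(6\bar x/e)+\err.
\]
From (\ref{amgm}) and (\ref{centroid}) we also have
$\log H(\alpha^j)\le|\alpha^j|\log(g_1-3\bar x)$. The smaller of $6\bar x/e$
and $g_1-3\bar x$ is at most $h_0=2g_1/(2+e)$. So
$w\log h\le w\log h_0+\err$. In the present case
$\rho^2\ge\frac{31}{25}(g_1+g_2)^2$ and $\rho>1.85g_1$. As
$A\le(g_1+g_2)^2/4$, we get
\[
e^3h_0A<2.13\,g_1(g_1+g_2)^2<\rho^3.
\]
This completes the proof of (\ref{step}).

Now put $N=g_1^2+g_1g_2+g_2^2$. By (\ref{size}) and (\ref{barnes}), we have
$n=N+3w+O(\sqrt n)$ and
\[
\log K(\kappa)=\frac12\sum_{i<j}G_{ij}^2\log G_{ij}-\frac32N+\err.
\]
The tangent to the convex function $\Psi$ at $\rho^2$ gives
\[
\Psi(N+3w)\ge(N+3w)(\log\rho-1)-\rho^2/2.
\]
So (\ref{goal}) follows from (\ref{step}) once we show that
\[
\sum_{i<j}G_{ij}^2\log G_{ij}\le N\log\rho^2+N-\rho^2.
\]
This inequality is invariant under scaling. Take $g_1=1-t$ and $g_2=t$, and
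put $x=t(1-t)$. It becomes
\[
t^2\log t+(1-t)^2\log(1-t)\le(1-x)\log(1+x)-2x.
\]
The right side is at least $-x-\frac32x^2$, since $\log(1+x)\ge x-x^2/2$. For
$t=0$ both sides vanish. For $t>0$ the left side equals
\[
-x-x^2\sum_{k\ge2}\frac{t^{k-2}+(1-t)^{k-2}}k
\le-x-x^2\Bigl(1+\frac13+\frac18+\frac1{20}\Bigr)\le-x-\frac32x^2.
\qquad\blacksquare
\]

We have not treated Hecke algebras with $q\ne1$ and $\ell\le3$, and some
restriction of this kind is necessary. Indeed, let ${\mathbb F}={\mathbb C}$
and $q=-1$. The constituents of $\Theta_{((w))}$ are separated whenever
$g_1\ge2$. Running the interchanges in the proof of Theorem \ref{structure}
backwards, we see that it is a projective character for $g_1=2$. It is then a
sum of distinct hook partitions of $n=2w+1$, so its degree is at most
$2^{n-1}$.

\bigskip
Lemmas \ref{large}, \ref{two} and \ref{three} verify the assumption of Lemma
\ref{reduction} in all the other cases. Restriction and induction preserve
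projectivity, so the least dimension for the alternating group lies between
$d(n)/2$ and $d(n)$. Finally, for $\ell\ge4$ the bound was obtained from one
partition, which by Theorem \ref{structure} is contained in a constituent of
$\Phi_D$. We have proved the following.

\begin{thm}
\label{main theorem}
\begin{description}
\item[{\rm(1)}]
Let ${\mathbb F}$ be a field of characteristic $p>0$, and let $G$ be $S_n$ or
$A_n$. The least dimension of a non-zero projective ${\mathbb F}G$-module is
\[
\Bigl(\frac{e(p-1)n}{2p^2}\Bigr)^{n/2}\exp\err,
\]
where the implied constant depends only on $p$.
\item[{\rm(2)}]
Let $\ell\ge4$. Over any field, the least dimension of a non-zero projective
$\Hn$-module is given by the same formula with $\ell$ in place of $p$.
Moreover every simple $\Hn$-module is a composition factor of a Specht module
of dimension at least $d(n)\exp(-\err)$.
\end{description}
\end{thm}

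\end{document}
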